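\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\chr}{char}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{Optimal resilience of ranks of higher inclusion matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1\le s<r\le n/2$, and let $W_{r,s}$ be the inclusion matrix of $r$-subsets vs.\ $s$-subsets of $[n]$. We prove that for $n\ge 2r+1$ the deletion of fewer than $\binom{n-s}{r-s}$ rows does not lower the rank of $W_{r,s}$ over any field. For $n=2r$ this is false, and the best bound valid over all fields is $2\binom{n-s-1}{r-s-1}$. For the inclusion matrix of $r$-subspaces vs.\ $s$-subspaces of $\mathbb F_q^n$ we prove that the optimal bound is $\gb{n-s}{r-s}$ for all $n\ge 2r$. All cases of equality are determined. This answers both questions of Plaza and Xiang. It also gives the exact minimum number of nonzero values of a polynomial of given degree on a slice of the Boolean cube.
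\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge r\ge s\ge 0$ be integers and let $\cF$ be a family of $r$-subsets of $[n]=\{1,\dots,n\}$. The higher inclusion matrix $W_{r,s}^{\cF}$ has a row for each $R\in\cF$ and a column for each $s$-subset $S$ of $[n]$. Its $(R,S)$-entry is $1$ if $S\subseteq R$ and $0$ otherwise. We write $W_{r,s}$ when all $r$-subsets are present, and $\cF^c$ for the family of $r$-subsets not in $\cF$. For $n\ge r+s$, Wilson \cite{Wilson} computed the rank of $W_{r,s}$ over every field $K$. In particular, $W_{r,s}$ has \emph{full rank} $\binom ns$ exactly when none of the numbers $\binom{r-j}{s-j}$, $0\le j\le s$, vanishes in $K$.

How many rows must be deleted to lower the rank? It suffices to delete the $\binom{n-s}{r-s}$ sets containing a fixed $s$-set. We call this family a \emph{star}. Keevash \cite{Keevash} showed that for $n\ge 2r+s$ the rank over $\mathbb Q$ survives the deletion of fewer than $\binom rs^{-1}\binom n{r-s}$ rows, and he asked in \cite{Addendum} whether stars are optimal. Grosu, Person and Szab\'o \cite{GPS} proved that they are, in characteristic zero and for large $n$; they remark that $n\ge 2^{5r}$ is enough. The case $s=1$ over the reals goes back to Odlyzko \cite{Odlyzko}. For arbitrary fields, Plaza and Xiang obtained the following.

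\begin{theorem}\label{thm:PX}
{\em (Plaza and Xiang \cite{PX})} Let $0\le s<r\le n/2$. If $|\cF^c|\le (n-1)/r$, then $W_{r,s}^{\cF}$ and $W_{r,s}$ have the same rank over every field.
\end{theorem}

They asked whether the hypothesis can be weakened to $|\cF^c|<\binom{n-s}{r-s}$. Our first main result shows that the answer is yes for $n\ge 2r+1$ and no for $n=2r$. We omit the trivial case $s=0$. For $T\subseteq[n]$, let $\mathcal D(T)$ be the family of $r$-sets that contain $T$ or are disjoint from $T$.

\begin{theorem}\label{thm:set}
Let $1\le s<r\le n/2$, let $K$ be any field, and let $\cF$ be a family of $r$-subsets of $[n]$.
\begin{enumerate}
\item[(a)] Suppose $n\ge 2r+1$ and $|\cF^c|\le\binom{n-s}{r-s}$. Then $\rank_K(W_{r,s}^{\cF})=\rank_K(W_{r,s})$, except precisely in the following two cases, in both of which $|\cF^c|=\binom{n-s}{r-s}$:
\begin{itemize}
\item $\cF^c$ is a star;
\item $n=2r+1$, $W_{r,s}$ has full rank over $K$, and $\cF^c=\mathcal D(T)$ with $|T|=s+1$.
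\end{itemize}
\item[(b)] Suppose $n=2r$ and $|\cF^c|\le 2\binom{n-s-1}{r-s-1}$. Then $\rank_K(W_{r,s}^{\cF})=\rank_K(W_{r,s})$, except precisely when $W_{r,s}$ has full rank over $K$ and $\cF^c=\mathcal D(T)$ with $|T|=s+1$. In that case $|\cF^c|=2\binom{n-s-1}{r-s-1}<\binom{n-s}{r-s}$.
\item[(c)] Suppose $n=2r$ and $|\cF^c|<\binom{n-s}{r-s}$. If $\cF^c$ contains no two complementary sets, then $\rank_K(W_{r,s}^{\cF})=\rank_K(W_{r,s})$.
\end{enumerate}
\end{theorem}

We deduce this from a theorem on polynomials. Identify sets with their characteristic vectors, and put
\[
x_U=\prod_{i\in U}x_i,\qquad \bar x_U=\prod_{i\in U}(1-x_i),\qquad e_T=x_T+(-1)^s\bar x_T\quad(|T|=s+1).
\]
A function from $\binom{[n]}r$ to an abelian group $G$ has \emph{degree at most $s$} if it can be written as $\sum_{|U|\le s}c_Ux_U$ with $c_U\in G$. For example, $e_T$ has degree at most $s$, since its terms of degree $s+1$ cancel. The \emph{weight} $\wt(f)$ of a function $f$ is the size of its support.

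Amireddy, Behera, Paraashar, Srinivasan and Sudan \cite{ABPSS} proved that a nonzero function of degree at most $s$ has weight at least $\binom{n-2s}{r-s}$. Amireddy, Behera, Srinivasan and Sudan \cite{ABSS} then obtained the bound $(1-r^{-\varepsilon})(r/n)^s\binom nr$ for $r\le n/2$ and $s\le r^{\varepsilon}$, where $\varepsilon>0$ is an absolute constant. By Lemma~\ref{lem:code} below, these bounds already improve Theorem~\ref{thm:PX}, and they are the strongest earlier results over arbitrary fields known to us. We find the exact minimum, with no restriction on the degree.

\begin{theorem}\label{thm:poly}
Let $0\le s<r\le n/2$, and let $f$ be a nonzero function of degree at most $s$ from $\binom{[n]}r$ to an abelian group $G$. Then
\[
\wt(f)\ge
\begin{cases}
\binom{n-s}{r-s}&\text{if } n\ge 2r+1,\\[3pt]
2\binom{n-s-1}{r-s-1}&\text{if } n=2r.
\end{cases}
\]
Equality holds if and only if, for some $c\in G\setminus\{0\}$, either $n\ge 2r+1$ and $f=c\,x_S$ with $|S|=s$, or $n\le 2r+1$ and $f=c\,e_T$ with $|T|=s+1$.
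\end{theorem}

Our second main result concerns subspaces. Let $V$ be an $n$-dimensional vector space over $\mathbb F_q$, where $q$ is a power of the prime $p$, and let $\gb nk$ be the number of its $k$-subspaces. For a family $\cF$ of $r$-subspaces of $V$, define $W_{r,s}^{\cF}(q)$, $W_{r,s}(q)$, $\cF^c$ and stars as above, with subspaces in place of subsets. Full rank now means rank $\gb ns$. A \emph{dual star} is the family of all $r$-subspaces of a fixed subspace of codimension $s$. Plaza and Xiang \cite{PX} proved that if $s<r\le n/2$ and $\chr(K)\ne p$, then the rank survives the deletion of at most $n/r-1$ rows. They asked whether it survives the deletion of fewer than $\gb{n-s}{r-s}$ rows. This is true in the whole range.

\begin{theorem}\label{thm:q}
Let $1\le s<r\le n/2$, let $K$ be any field, and let $\cF$ be a family of $r$-subspaces of $V$ with $|\cF^c|\le\gb{n-s}{r-s}$. Then $\rank_K(W_{r,s}^{\cF}(q))=\rank_K(W_{r,s}(q))$, except precisely in the following two cases, in both of which $|\cF^c|=\gb{n-s}{r-s}$:
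\begin{itemize}
\item $\cF^c$ is a star;
\item $n=2r$, $\chr(K)\ne p$, $W_{r,s}(q)$ has full rank over $K$, and $\cF^c$ is a dual star.
\end{itemize}
\end{theorem}

The case $\chr(K)=p$ of Theorem~\ref{thm:q} is a restatement of a theorem of Bagchi and Inamdar \cite{BI}; our contribution is the case $\chr(K)\ne p$. In a related direction, Filmus and Ihringer \cite{FI} recently classified, for large $r$, the $\{0,1\}$-valued vectors of small weight in the real column space of $W_{r,s}(q)$.

To prove Theorem~\ref{thm:poly} we restrict $f$ to the cube defined by a random matching between a set in its support and the complement of that set. These random cubes were used in \cite{ABSS}, together with spectral estimates. Our new step is to turn the restriction back into a function on $\binom{[n]}r$. This preserves the weight on average and can be used to remove variables, so no estimate is needed. For Theorem~\ref{thm:q} the cube is replaced by the set of generators of a hyperbolic quadric, an object familiar from the theory of minimal subspace trades \cite{KMP}. On this set we prove a weighted bound by induction, with the uncertainty principle supplying the inductive step.

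\section{Optimal Resilience: the Set Case}

Both main results rest on the following reformulation.

\begin{lemma}\label{lem:code}
Deleting a set of rows from a matrix lowers its rank if and only if the column space contains a nonzero vector supported on those rows.
\end{lemma}

\begin{proof}
Erasing the corresponding coordinates maps the old column space onto the new one. The kernel consists of the vectors supported on the deleted rows.
\end{proof}

\subsection{Folding}

Fix $1\le s<r\le n/2$ and a nontrivial abelian group $G$. All polynomials are multilinear with coefficients in $G$. Call a function on $\binom{[n]}r$ \emph{minimal} if it has the least weight among the nonzero functions of degree at most $s$.

Let $A\in\supp f$ and let $\mu:A\to[n]\setminus A$ be an injection. The \emph{fold} of $f$ at $A$ along $\mu$ is the function
\[
f_\mu(R)=f\bigl((R\cap A)\cup\mu(A\setminus R)\bigr).
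\]
A polynomial for $f_\mu$ is obtained from one for $f$ by substituting $1-x_a$ for $x_{\mu(a)}$, $a\in A$, and $0$ for the remaining variables outside $A$, and then reducing by $x_a^2=x_a$. Thus folding does not raise the degree, and $f_\mu$ involves only the $r$ variables indexed by $A$.

\begin{lemma}\label{lem:fold}
Every fold of a minimal function is minimal.
\end{lemma}

\begin{proof}
Fix $A\in\supp f$ and choose $\mu$ uniformly at random. For each $R$, the set $(R\cap A)\cup\mu(A\setminus R)$ is uniformly distributed over the $r$-sets $R'$ with $R'\cap A=R\cap A$. Summing over $R$, we see that the mean of $\wt(f_\mu)$ is $\wt(f)$. On the other hand $f_\mu(A)=f(A)\ne0$, so $\wt(f_\mu)\ge\wt(f)$ for every $\mu$ by minimality. Hence equality holds for every $\mu$.
\end{proof}

A polynomial in the variables indexed by $I$ is determined by its values on the subsets of $I$. Call $X\subseteq I$ \emph{proper} if $X\ne\emptyset,I$.

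\begin{lemma}\label{lem:two}
Let $g\ne0$ be a polynomial of degree at most $s$ in the variables indexed by $I$, where $t=|I|\le r$. Suppose that $g$ vanishes on all proper subsets of $I$. Then either $t\le s$ and $g$ has weight at least $\binom{n-s}{r-s}$ on $\binom{[n]}r$, or $t=s+1$ and $g=c\,e_I$.
\end{lemma}

\begin{proof}
If $t\le s$, then $g$ is nonzero on all $r$-sets containing $I$ or on all $r$-sets disjoint from $I$. Since $\binom{n-t}r\ge\binom{n-t}{r-t}\ge\binom{n-s}{r-s}$, the first alternative holds. If $t>s$, write $g=a\,x_I+b\,\bar x_I$. The coefficient of $x_I$ gives $a+(-1)^tb=0$, so $b\ne0$. The coefficients in degree $t-1$ are $\pm b$, so $t=s+1$ and $g=a\,e_I$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:set} and \ref{thm:poly}}

Theorem~\ref{thm:poly} is trivial for $s=0$, so we continue to assume $s\ge1$.

\begin{proof}[\bf Proof of the bound in Theorem \ref{thm:poly}]
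We have
\[
\wt(x_S)=\binom{n-s-1}{r-s-1}+\binom{n-s-1}{r-s},\qquad
\wt(e_T)=\binom{n-s-1}{r-s-1}+\binom{n-s-1}{r}.
\]
If $n\ge2r+1$ then $\wt(x_S)\le\wt(e_T)$, with equality when $n=2r+1$. If $n=2r$ then $\wt(e_T)=2\binom{n-s-1}{r-s-1}<\wt(x_S)$. So we must show that a minimal function has weight at least $\min\{\wt(x_S),\wt(e_T)\}$.

Among all minimal functions, choose $f$ given by a polynomial $g$ of degree at most $s$ whose set $I$ of variables is as small as possible. By Lemma~\ref{lem:fold}, $|I|\le r$. Suppose that $g(X)\ne0$ for a proper $X\subseteq I$. Since $|I|\le r\le n-r$, there is an $r$-set $A$ with $A\cap I=X$. Pick $i\in X$ and $j\in I\setminus X$, and fold at $A$ along some $\mu$ with $\mu(i)=j$. The fold is minimal and involves only the variables in $X\cup\mu^{-1}(I\setminus X)$. This set is smaller than $I$, a contradiction. Hence $g$ vanishes on all proper subsets of $I$, and Lemma~\ref{lem:two} gives the bound.
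\end{proof}

The main work in the case of equality is for $n=2r$.

\begin{lemma}\label{lem:junta}
Let $n=2r$. Suppose that a minimal function is given by a polynomial $g$ of degree at most $s$ in the variables indexed by $I$, where $t=|I|\le r$. Then $g=c\,e_T$ for some $T\subseteq I$.
\end{lemma}

\begin{proof}
We use induction on $t$. If $g$ vanishes on all proper subsets of $I$, then Lemma~\ref{lem:two} applies, and its first alternative contradicts minimality. So let $X$ be proper with $g(X)\ne0$.

Let $M$ be a matching, possibly empty, between $X$ and $I\setminus X$. Its \emph{blocks} are the pairs in $M$ and the singletons of $I$ not covered by $M$. Since $t\le r$, there are an $r$-set $A$ with $A\cap I=X$ and a bijection $\mu:A\to[n]\setminus A$ whose pairs $\{a,\mu(a)\}$ inside $I$ are exactly those of $M$. The corresponding fold has one variable for each block. Its value is $g(X\triangle Y)$, where $Y$ is the union of the blocks whose variable is $0$. If $M\ne\emptyset$, then Lemma~\ref{lem:fold} and induction give a set $\cT$ of $s+1$ blocks such that, for every union $Y$ of blocks,
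\begin{equation}\label{eq:blocks}
g(X\triangle Y)=
\begin{cases}
g(X)&\text{if $Y$ contains no block of $\cT$},\\
(-1)^sg(X)&\text{if $Y$ contains every block of $\cT$},\\
0&\text{otherwise}.
\end{cases}
\end{equation}
In particular $t\ge s+2$. As $s\ge1$, a single block $Y$ lies in $\cT$ if and only if $g(X\triangle Y)=0$.

\medskip
\noindent{\bf Claim (i).} The polynomial $g$ is nonzero on some singleton.

Take $M=\{\{i,j\}\}$ with $i\in X$ and $j\notin X$. Suppose that $\cT$ contains singletons $\{k\}$ and $\{l\}$ with $k\in X$ and $l\notin X$. Then by \eqref{eq:blocks} at most $s$ blocks $Y$ of the matching $\{\{i,j\},\{k,l\}\}$ satisfy $g(X\triangle Y)=0$, whereas there must be $s+1$. So the singletons in $\cT$ lie all inside $X$ or all outside $X$. In the first case $Y=X\cup\{j\}$ gives $g(\{j\})\ne0$. In the second case $Y=X\setminus\{i\}$ gives $g(\{i\})\ne0$. This proves Claim (i).

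\medskip
\noindent{\bf Claim (ii).} Either $g=c\,e_T$, or $g$ is \emph{exceptional}, meaning that $t=s+3$ and the proper sets on which $g$ is nonzero are exactly those of size $1$ or $t-1$.

By Claim (i) we may take $X=\{i\}$. Put $N=\{k\in I\setminus\{i\}:g(\{i,k\})=0\}$. For $j\in I\setminus\{i\}$, let $\cT_j$ be the set $\cT$ for the matching $\{\{i,j\}\}$. The singletons in $\cT_j$ are those of $N\setminus\{j\}$. Hence $|N\setminus\{j\}|\in\{s,s+1\}$ for every $j$. It follows that either $|N|=s+1$, or $|N|=s+2$ and $N=I\setminus\{i\}$. Note also that every proper set $Z$ contains exactly one of $i,j$ for some $j$, so that $g(Z)$ is given by \eqref{eq:blocks} for that $j$.

If $|N|=s+1$, then $\{i,j\}\in\cT_j$ exactly when $j\in N$. Now \eqref{eq:blocks} says that $g(Z)=c\,e_N(Z)$ for all proper $Z$, where $c=(-1)^sg(\{i\})$. Since $t\ge s+2$, Lemma~\ref{lem:two} shows that $g-c\,e_N=0$.

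If $|N|=s+2$ and $N=I\setminus\{i\}$, then $\cT_j$ consists of all singletons outside $\{i,j\}$. By \eqref{eq:blocks}, among the sets containing exactly one of $i,j$, the polynomial $g$ is nonzero precisely on $\{i\}$, $\{j\}$ and their complements in $I$. So $g$ is exceptional. This proves Claim (ii).

\medskip
Finally, suppose that $g$ is exceptional; then $t\ge4$. The fold with $X=\{i\}$ and $M=\emptyset$ is, after renaming variables, $g'(Z)=g(\{i\}\triangle(I\setminus Z))$. It is minimal and has $t$ variables, so the argument so far applies to it. It is not exceptional, because $g'(I\setminus\{i,j\})=g(\{j\})\ne0$. Hence $g'=c\,e_T$, and $g'$ does not depend on some variable $x_k$ with $k\in I$. Then neither does $g$. But $g(\{j\})\ne0=g(\{j,k\})$ for $j\ne k$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of the case of equality in Theorem \ref{thm:poly}]
The listed functions attain the bound. Conversely, let $f$ be minimal.

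Suppose first that $n=2r$, and fix $A\in\supp f$. By Lemmas~\ref{lem:fold} and \ref{lem:junta}, for each bijection $\mu:A\to[n]\setminus A$ there is an $(s+1)$-set $T_\mu\subseteq A$ with $f_\mu=f(A)e_{T_\mu}$. For $a\in A$ and $b\notin A$, let $z(a,b)$ be the integer $1$ if $f(A\triangle\{a,b\})=0$, and $0$ otherwise. Then $T_\mu=\{a:z(a,\mu(a))=1\}$, so $\sum_az(a,\mu(a))$ does not depend on $\mu$. Therefore
\[
z(a,b)+z(a',b')=z(a,b')+z(a',b)\qquad\text{for all }a,a',b,b'.
\]
A $(0,1)$-matrix with this property depends only on $a$ or only on $b$. Thus one of $T_\mu$ and $\mu(T_\mu)$ is a fixed set $T$, independent of $\mu$. Every $r$-set $R$ equals $(R\cap A)\cup\mu(A\setminus R)$ for some $\mu$, and then $f(R)=f_\mu(R)$. It follows that $f=f(A)e_T$ in the first case and $f=(-1)^sf(A)e_T$ in the second.

Next let $n=2r+1$, and let $g$ be a polynomial of degree at most $s$ for $f$. Put $g^*=(-1)^sg(1-x_1,\dots,1-x_n)$. Then $g-g^*$ has degree at most $s-1$, so
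\[
h=x_{n+1}\,g+(1-x_{n+1})\,g^*
\]
has degree at most $s$. On the $(r+1)$-subsets of $[n+1]$ it has weight $2\wt(f)=2\binom{n-s}{r-s}$, so it is minimal there. By the previous case $h=c\,e_T$ on these sets. Setting $x_{n+1}=1$ gives $f=c\,x_{T\setminus\{n+1\}}$ if $n+1\in T$, and $f=c\,e_T$ otherwise.

Finally let $n\ge2r+2$, and let $S$ be the intersection of all sets in $\supp f$. Since $\wt(f)=\binom{n-s}{r-s}$, we have $|S|\le s$. For each $i\notin S$, the restriction of $f$ to the $r$-subsets of $[n]\setminus\{i\}$ is nonzero, so it has weight at least $\binom{n-1-s}{r-s}$. Summing over $i$ gives
\[
(n-s)\binom{n-1-s}{r-s}=(n-r)\wt(f)\ge(n-|S|)\binom{n-1-s}{r-s}.
\]
Hence $|S|=s$, and $\supp f$ is the star of $S$. For a suitable $c$ the function $f-c\,x_S$ has smaller weight than $f$, so it is zero.
\end{proof}

To return to $W_{r,s}$ we use Bier's bases, as Plaza and Xiang did. Call a set $\{u_1<\dots<u_j\}\subseteq[n]$ \emph{admissible} if $u_i\ge2i$ for all $i$. Bier \cite{Bier} proved that for $t\le n/2$ the functions $x_U$, with $U$ admissible and $|U|\le t$, form a basis of the $K$-valued functions on $\binom{[n]}t$; see also \cite[Section 2.1]{PX}.

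\begin{proof}[\bf Proof of Theorem \ref{thm:set}]
The column space $C$ of $W_{r,s}$ is spanned by the functions $x_S$ with $|S|=s$. If $|U|=j\le s$, then $W_{r,s}$ maps the function $x_U$ on $s$-sets to the function $\binom{r-j}{s-j}x_U$ on $r$-sets. So $C$ has a basis consisting of those admissible $x_U$ for which $j=|U|\le s$ and $\binom{r-j}{s-j}\ne0$ in $K$.

All subsets of $T=\{2,4,\dots,2s+2\}$ are admissible, and
\begin{equation}\label{eq:eT}
e_T=(-1)^s\sum_{U\subsetneq T}(-1)^{|U|}x_U.
\end{equation}
Hence $e_T\in C$ if and only if $W_{r,s}$ has full rank. By symmetry the same holds for every $(s+1)$-set $T$. Parts (a) and (b) now follow from Lemma~\ref{lem:code} and Theorem~\ref{thm:poly}.

For (c), let $0\ne f\in C$ be supported on $\cF^c$. The function $h(R)=f(R)-(-1)^sf([n]\setminus R)$ has degree at most $s-1$ and weight at most $2|\cF^c|<2\binom{n-s}{r-s}$. Theorem~\ref{thm:poly}, applied with $s-1$ in place of $s$, gives $h=0$. So $\supp f$ is closed under complementation, contrary to the hypothesis. Lemma~\ref{lem:code} completes the proof.
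\end{proof}

\section{Optimal Resilience: the Vector Space Case}

Until the proof of Theorem~\ref{thm:q} itself, we assume that $\chr(K)\ne p$. Extending $K$ changes no ranks, so we also fix a nontrivial additive character $\psi:\mathbb F_q\to K^\times$. A \emph{point} is a $1$-dimensional subspace.

\subsection{Functions on hyperbolic quadrics}

Let $E$ be a hyperbolic space of rank $r$, that is, a $2r$-dimensional space over $\mathbb F_q$ with a nondegenerate quadratic form $Q$ of Witt index $r$. Let $b(x,y)=Q(x+y)-Q(x)-Q(y)$. The totally singular $r$-subspaces are called \emph{generators}, and $\Gamma$ denotes the set of them. For $r$-subspaces $A,B$ put $d(A,B)=r-\dim(A\cap B)$. We use the following standard facts \cite[Section 9.4]{BCN}.
\begin{itemize}
\item Each generator is at distance $k$ from exactly $N_r(k)=q^{\binom k2}\gb rk$ generators.
\item There is a sign $\epsilon:\Gamma\to\{\pm1\}$ with $\epsilon(A)\epsilon(B)=(-1)^{d(A,B)}$. If $r\ge1$, the two signs occur equally often.
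\item If $U$ is totally singular, the generators containing $U$ correspond to the generators of the hyperbolic space $U^\perp/U$, and distances are preserved.
\end{itemize}

For $f:\Gamma\to K$ and a totally singular subspace $U$, put
\[
\sigma_f(U)=\sum_{B\in\Gamma,\ B\supseteq U}\epsilon(B)f(B).
\]
We say that $f$ has \emph{polar degree at most $s$} if $\sigma_f(U)=0$ whenever $\dim U<r-s$. For a singular point $P$, let $f_P$ be the restriction of $f$ to the generators containing $P$, regarded as a function on the generators of $P^\perp/P$. If $f$ has polar degree at most $s$, then so does $f_P$.

We need the uncertainty principle of Donoho and Stark \cite{DS}, which holds over $K$ (see \cite{BWZ}). It states that a nonzero function $h:E\to K$ and its transform $\hat h(z)=\sum_xh(x)\psi(-b(x,z))$ satisfy $\wt(h)\wt(\hat h)\ge|E|$. Indeed, the translates of $h$ span a space of dimension at most $\wt(\hat h)$, and the supports of a basis chosen among these translates cover $E$.

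\begin{lemma}\label{lem:affine}
Let $E_0$ be a hyperbolic space of rank $s$. If $F:E_0\to K$ is a nonzero linear combination of characteristic functions of cosets of generators, then $\wt(F)\ge q^s$.
\end{lemma}

\begin{proof}
For a generator $B$ and $a,z\in E_0$,
\[
\sum_{x\in a+B}\psi(Q(x-z))=\psi(Q(a-z))\sum_{y\in B}\psi(b(a-z,y)).
\]
Since $B=B^\perp$ and $Q$ vanishes on $B$, this is $q^s$ if $z\in a+B$ and $0$ otherwise. By linearity, $\sum_xF(x)\psi(Q(x-z))=q^sF(z)$. So the function $h(x)=F(x)\psi(Q(x))$ has transform $\hat h(z)=q^s\psi(-Q(z))F(z)$. The uncertainty principle gives $\wt(F)^2\ge q^{2s}$.
\end{proof}

\begin{lemma}\label{lem:opposite}
Let $f:\Gamma\to K$ have polar degree at most $s<r$. Let $U$ be a totally singular $(r-s)$-subspace with $\sigma_f(U)\ne0$, and let $P$ be a point of $U$. Then at least $q^{2r-s-2}$ singular points $P'\not\subseteq P^\perp$ satisfy $f_{P'}\ne0$.
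\end{lemma}

\begin{proof}
Let $Y$ be one of the $q^{r-s-1}$ hyperplanes of $U$ not containing $P$. Write $Y^\perp/Y=\langle e,e'\rangle\oplus E_0$, where $U/Y=\langle e\rangle$, the space $E_0$ is hyperbolic of rank $s$, and $Q(\lambda e+\lambda'e'+x)=\lambda\lambda'+Q(x)$. For $x\in E_0$, let $U_x$ be the totally singular subspace with $U_x/Y=\langle e'+x-Q(x)e\rangle$, and put $F(x)=\sigma_f(U_x)$.

Consider a generator $B\supseteq Y$. If $B\supseteq U$, then $B$ contains no $U_x$. Otherwise, the vectors of $B/Y$ with $e'$-coordinate $1$ form a coset of $(B/Y)\cap e^\perp$. This subspace has dimension $s$ and does not contain $e$, so it projects onto a generator of $E_0$. Thus $\{x:U_x\subseteq B\}$ is a coset of a generator of $E_0$. It follows that $F$ is a linear combination of characteristic functions of such cosets, and that
\[
\sum_{x\in E_0}F(x)=q^s\bigl(\sigma_f(Y)-\sigma_f(U)\bigr)=-q^s\sigma_f(U)\ne0.
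\]
By Lemma~\ref{lem:affine}, $\sigma_f(U_x)\ne0$ for at least $q^s$ values of $x$.

For each such $x$, the $q^{r-s-1}$ points $P'$ of $U_x$ outside $Y$ satisfy $P'\not\subseteq P^\perp$ and $f_{P'}\ne0$. The point $P'$ determines $Y=U\cap P'^\perp$ and $U_x=Y+P'$. So we have found at least $q^{r-s-1}\cdot q^s\cdot q^{r-s-1}$ distinct points.
\end{proof}

For a real function $w$, put $\Lambda_m(w)=\sum_{k=0}^mN_m(k)w(k)$ and $w^+(k)=w(k+1)$. The identity $\sum_kN_m(k)z^k=\prod_{i=0}^{m-1}(1+q^iz)$ gives
\begin{equation}\label{eq:rec}
\Lambda_m(w)=\Lambda_{m-1}(w)+q^{m-1}\Lambda_{m-1}(w^+).
\end{equation}

\begin{lemma}\label{lem:weighted}
Let $0\le s\le r$, and let $f:\Gamma\to K$ be nonzero and of polar degree at most $s$. For every generator $A$ and every nonnegative nondecreasing function $w$ on $\{0,\dots,r\}$,
\[
\sum_{B\in\supp f}w(d(A,B))\ge\Lambda_{r-s}(w).
\]
\end{lemma}

\begin{proof}
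We use induction on $r$. If $s=r$, the right side is $w(0)$ and there is nothing to prove. So let $s<r$.

Assume first that $f_P\ne0$ for some point $P$ of $A$. Suppose that $\sigma_f(U)=0$ for all totally singular $(r-s)$-subspaces $U\supseteq P$. Then $s\ge1$ and $f_P$ has polar degree at most $s-1$. By induction, the generators containing $P$ already contribute at least $\Lambda_{r-s}(w)$.

We may therefore suppose that Lemma~\ref{lem:opposite} applies to $P$. By induction, the generators containing $P$ contribute at least $\Lambda_{r-s-1}(w)$. For a singular point $P'\not\subseteq P^\perp$, let $A'=(A\cap P'^\perp)+P'$. This is a generator. Every generator $B\supseteq P'$ satisfies $B\cap A'=(B\cap A)\oplus P'$, so $d(A,B)=d(A',B)+1$. If $f_{P'}\ne0$, induction with $A'$ and $w^+$ gives
\[
\sum_{B\in\supp f,\ B\supseteq P'}w(d(A,B))\ge\Lambda_{r-s-1}(w^+).
\]
Sum this over the points $P'$ supplied by Lemma~\ref{lem:opposite}. A generator containing $P$ has no points outside $P^\perp$, and every other generator has exactly $q^{r-1}$. Hence the generators not containing $P$ contribute at least $q^{r-s-1}\Lambda_{r-s-1}(w^+)$. By \eqref{eq:rec} the total is at least $\Lambda_{r-s}(w)$.

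It remains to treat the case where every $B\in\supp f$ has $d(A,B)=r$. The case just proved, applied to a generator in $\supp f$ and the constant function $1$, gives $\wt(f)\ge\Lambda_{r-s}(1)$. So the sum equals $w(r)\wt(f)\ge w(r)\Lambda_{r-s}(1)\ge\Lambda_{r-s}(w)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:q}}

Let $1\le s<r\le n/2$. For a subspace $X$ of $V$, let $x_X$ be the characteristic function of the $r$-subspaces containing $X$. Let $L_j$ be the $K$-span of the $x_X$ with $\dim X\le j$, and put $L_{-1}=0$. The column space $C$ of $W_{r,s}(q)$ is contained in $L_s$.

\begin{lemma}\label{lem:qbound}
Every nonzero $f\in L_s$ has $\wt(f)\ge\gb{n-s}{r-s}$. If equality holds, then $\dim(A\cap B)\ge s$ for all $A,B\in\supp f$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of generators of a hyperbolic form on a $2r$-subspace $E$ of $V$. We first check that $f|_\Gamma$ has polar degree at most $s$. It suffices to consider $f=x_X$ with $\dim X\le s$. If $\dim U<r-s$, then $\dim(U+X)<r$. So either no generator contains $U+X$, or those that do have the two signs equally often. Hence $\sigma_f(U)=0$.

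Now fix $A\in\supp f$, and choose $E$ and the form so that $A\in\Gamma$. Let $g$ be a uniformly random element of the stabilizer of $A$ in $GL(V)$. This group is transitive on the $q^{k^2}\gb rk\gb{n-r}k$ subspaces of dimension $r$ at distance $k$ from $A$, and $N_r(k)$ of them lie in $\Gamma$. So each of them lies in $g\Gamma$ with probability $1/v(k)$, where
\[
v(k)=q^{\binom{k+1}2}\gb{n-r}k.
\]
For $k<r\le n-r$ we have
\[
\frac{v(k+1)}{v(k)}=\frac{q^{k+1}(q^{n-r-k}-1)}{q^{k+1}-1}>1.
\]
Thus $w(k)=v(\min\{k,r-s\})$ is nondecreasing and $w\le v$ on $\{0,\dots,r\}$. The restriction of $f$ to $g\Gamma$ is nonzero, since $A\in g\Gamma$. Applying Lemma~\ref{lem:weighted} to it and averaging over $g$, we get
\[
\wt(f)\ge\sum_{B\in\supp f}\frac{w(d(A,B))}{v(d(A,B))}\ge\Lambda_{r-s}(w)=\sum_{k=0}^{r-s}q^{k^2}\gb{r-s}k\gb{n-r}k=\gb{n-s}{r-s}.
\]
The last step is the $q$-Vandermonde identity. The first inequality is strict if $d(A,B)>r-s$ for some $B\in\supp f$. As $A\in\supp f$ was arbitrary, the lemma follows.
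\end{proof}

To decide when a dual star lowers the rank, we use two results of Frumkin and Yakir \cite{FY}, also recorded in \cite{PX}. First, $W_{r,s}(q)$ has full rank if and only if $\gb{r-j}{s-j}\ne0$ in $K$ for all $0\le j\le s$. Second, for $j\le t\le n/2$ the analogue $L_j^{(t)}$ of $L_j$ for functions on $t$-subspaces has dimension $\gb nj$.

\begin{lemma}\label{lem:dual}
Let $H$ have codimension $s$ in $V$, and let $y_H$ be the characteristic function of the $r$-subspaces of $H$. Then $y_H\in L_s$. Moreover, $y_H\in C$ if and only if $W_{r,s}(q)$ has full rank.
\end{lemma}

\begin{proof}
Let $u_j$ be the sum of the $x_X$ over all $j$-subspaces $X$ with $X\cap H=0$. If $m=r-\dim(R\cap H)$, then $0\le m\le s$ and $u_j(R)=q^{j(r-m)}\gb mj$. By the $q$-binomial theorem,
\[
\sum_j(-1)^jq^{\binom j2+j(1-m)}\gb mj=\prod_{i=0}^{m-1}(1-q^{i+1-m}),
\]
which is $1$ for $m=0$ and $0$ for $m>0$. Hence
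\begin{equation}\label{eq:dual}
y_H=\sum_{j=0}^s(-1)^jq^{\binom{j+1}2-jr}u_j\in L_s.
\end{equation}
Let $\varphi$ be the linear map with matrix $W_{r,s}(q)$. For $\dim X=j\le s$, it sends the function $x_X$ on $s$-subspaces to $\gb{r-j}{s-j}x_X$. So in the case of full rank $C=L_s$, and $y_H\in C$.

Otherwise, let $j\le s$ be largest with $\gb{r-j}{s-j}=0$ in $K$. Then $C+L_j=L_s$ and $\varphi(L_j^{(s)})\subseteq L_{j-1}$. Thus $\varphi$ induces a surjection $L_s^{(s)}/L_j^{(s)}\to L_s/L_j$. The two spaces have the same dimension, so this map is injective. It follows that $C\cap L_j\subseteq L_{j-1}$. Suppose that $y_H\in C$. Since $u_i\in C$ for $j<i\le s$, the terms of \eqref{eq:dual} with index at most $j$ have their sum in $C\cap L_j$. Hence $u_j\in L_{j-1}$.

Choose subspaces $Y\subseteq Y'$ of dimensions $r-j$ and $r+j$, with $Y\subseteq H$ and $\dim(Y'\cap H)=r$. Give $Y'/Y$ a hyperbolic form for which $(Y'\cap H)/Y$ is a generator. Consider the functional $f\mapsto\sum\epsilon(R/Y)f(R)$, summed over all $R$ for which $R/Y$ is a generator. It vanishes on $L_{j-1}$, as in the proof of Lemma~\ref{lem:qbound}. Its value on $u_j$ is $\pm q^{\binom j2+j(r-j)}\ne0$, because only the generators at distance $j$ from $(Y'\cap H)/Y$ contribute. This is a contradiction.
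\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:q}]
Suppose that $\chr(K)\ne p$. By Lemma~\ref{lem:qbound}, a nonzero $f\in C$ has weight at least $\gb{n-s}{r-s}$, and in case of equality any two members of its support meet in dimension at least $s$. For $n\ge2r$, a family of $\gb{n-s}{r-s}$ subspaces of dimension $r$ with this property is a star, or else $n=2r$ and it is a dual star. This is the Erd\H os--Ko--Rado theorem for vector spaces, due to Frankl and Wilson \cite{FW} and Tanaka \cite{Tanaka}. Subtracting from $f$ a suitable multiple of the corresponding $x_S$ or $y_H$ gives an element of $L_s$ of smaller weight, which must be zero. So $f$ is a multiple of $x_S$ or of $y_H$. The theorem now follows from Lemmas~\ref{lem:code} and \ref{lem:dual}.

If $\chr(K)=p$, we may assume $K=\mathbb F_p$. Bagchi and Inamdar \cite[Theorem 1]{BI} proved the following for $0<j<k<n$. Consider the $\mathbb F_p$-span of the characteristic functions of the sets of $j$-subspaces contained in the various $k$-subspaces of $V$. Its minimum weight is $\gb kj$, and this is attained only by multiples of those functions. Take $j=n-r$ and $k=n-s$, pass to annihilators, and apply Lemma~\ref{lem:code}.
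\end{proof}

\section{Concluding Remarks}

Our results extend by duality to the range $r+s\le n<2r$. For sets, complementation preserves the degree. So Theorem~\ref{thm:poly} shows that deleting fewer than $\binom{n-s}r$ rows does not lower the rank over any field. For subspaces and $\chr(K)\ne p$, passing to annihilators turns stars into dual stars. These lie in $L_s$ by \eqref{eq:dual}, whose proof does not use $r\le n/2$. So Lemma~\ref{lem:qbound} gives the bound $\gb{n-s}r$. Both bounds are sharp in characteristic zero, where the column spaces contain $\bar x_S$ and $y_H$ respectively. Thus in characteristic zero the resilience of both matrices is known exactly for all $n\ge r+s$.

In the range $r\le n/2$, one quantity remains undetermined. Suppose that $n=2r$ and that $W_{r,s}$ does not have full rank over $K$. By Theorem~\ref{thm:set}, the least number of rows whose deletion lowers the rank is greater than $2\binom{n-s-1}{r-s-1}$ and at most $\binom{n-s}{r-s}$, but we do not know its exact value in general. For $K=\mathbb F_2$, $r=2$ and $s=1$ it equals the upper bound $3$. For $K=\mathbb F_5$, $r=5$ and $s=4$ it is less than the upper bound $6$. Indeed, take $T=\{2,4,6,8,10\}$ and $T'=\{3,5,7,9,10\}$. By \eqref{eq:eT}, the function $e_T-e_{T'}$ is a combination of nonconstant monomials, so it lies in the column space, and it has weight $4$. How does the exact value depend on the set of indices $j$ for which $\binom{r-j}{s-j}$ vanishes in $K$?

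\end{document}
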